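# Absence of a weak-coupling Bose metal on a ring of dispersion minima: the exact phase diagram for any short-range repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons whose dispersion is minimal on a ring have been proposed to form, at weak coupling, a zero-temperature metal in which the whole ring is occupied. Whether a momentum-dependent interaction can produce such an occupation has been left open. We prove that no bounded repulsion of finite range with a core does so, even if it is nonlocal or spin dependent. We obtain the exact leading interaction contribution to the free energy from a variational problem on the ring. In the ground state, large regions up to the healing length are condensed at a bounded number of points of the ring, and any diffuse occupation costs a finite fraction of the energy. For isotropic models, uniform occupation is the equilibrium state above a sharp temperature $T_c\propto g^{1/2}n^{3/2}$ and not below it, where $g$ is the coupling and $n$ the density.

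## I. Introduction

At zero temperature, interacting bosons in two or more dimensions almost always condense or crystallize. In one dimension they do neither and form a Luttinger liquid. A dispersion that is minimal along a ring, as with Rashba spin-orbit coupling, has the divergent density of states of a one-dimensional band. It is therefore a natural place to look for a two-dimensional Bose metal.

Sur and Yang [1] argued that weak repulsion produces one. They divided the ring into patches of equal density and bosonized each patch. They found the resulting Rashba-Luttinger liquid (RLL) to be stable for general short-range interactions. Lake, Senthil and Vishwanath [2] developed the field theory of such liquids. They noted that a contact interaction prefers isolated points of the ring but that a momentum-dependent one might not, and they took occupation of the whole ring as a hypothesis. Studies of the competing states start from the opposite hypothesis: stripes [3], quasicrystals [4] and supersolids [5] were found by minimizing a mean-field energy over a few wave vectors. Here we decide between the two hypotheses, starting from the many-body Hamiltonian.

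We consider $s$-component bosons on a square torus of side $L$, with

$$H=K+gV,\qquad K=\sum_i h(p_i),\qquad V=\sum_{i<j}v_{ij}. \tag{1}$$

The ring radius and twice the mass are set to one. We make two assumptions.

- The Hermitian matrix $h(k)$ is continuous and $h(k)\ge c(|k|-1)^2$. Near the ring its lowest eigenvalue is simple and equals $\epsilon_k=(|k|-1)^2$, with a smooth unit eigenvector $u(k)$. The Rashba Hamiltonian and the spinless ring band are examples.
- The interaction $v$ is an exchange-symmetric operator acting on the relative coordinate $r$ and the two spins. It satisfies $c\,1_{|r|<a_0}\le v\le C\,1_{|r|<a}$. The lower bound, which we call the core, may be arbitrarily weak and narrow.

Throughout, $c$ and $C$ denote positive constants. With $h$, $v$ and $t\ge0$ fixed, we study the limit

$$n\le1,\qquad \mathcal K=n/g\to\infty,\qquad T=2t\,g^{1/2}n^{3/2}. \tag{2}$$

At $t=0$ this contains the whole regime $1\gg n\gg g\gg n^3$ of Ref. [1]. The limit $L\to\infty$ is taken first, so momentum sums may be replaced by integrals.

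The mechanism we find is that a coherent wave has half the self-interaction of an incoherent packet with nearly the same momenta. This is the exchange argument of Nozières and Saint James [6], and the same factor appears in amplitude equations for patterns [7]. Our thermal functional has the form of Brazovskii's Hartree theory [8], whose relevance to ring bosons was discussed in Ref. [9]. Our contribution is to prove that these effects determine the leading free energy among all quantum states, for every interaction in the class above.

## II. Low energy effective theory

### A. The ring functional

For $k,k'$ on the ring, define

$$b(k,k')=\tfrac12v^{1/2}\big[u(k)\otimes u(k')\,e^{i(k-k')\cdot r/2}+(k\leftrightarrow k')\big],\qquad F=2\|b\|^2 .$$

The function $F(k,k')$ is the sum of the direct and exchange amplitudes. It is smooth, and $F(k,k)>0$ because of the core.

A *spectrum* consists of an occupation measure $\nu$ on the ring and an even complex pair measure $\alpha$, such that

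$$\Gamma(d\theta)=\begin{pmatrix}\nu(d\theta)&\alpha(d\theta)\\ \alpha^*(d\theta)&\nu(\pi+d\theta)\end{pmatrix}\ge0,\qquad \theta\in[0,\pi).$$

Its mass $|\Gamma|$ is the total mass of $\nu$. We write $\Gamma_\theta$ for its atom at $\theta$, and $\Gamma'$ for the density of its absolutely continuous part with respect to $d\theta/2\pi$. Uniform occupation is the spectrum $\Gamma_0=\mathbb 1\,d\theta/2\pi$.

We call $\Gamma$ *admissible* if all its atoms have rank one. Such an atom describes a wave $c_ke_k+c_{-k}e_{-k}$, where $e_k=u(k)e^{ik\cdot x}$, with $\nu\{k\}=|c_k|^2$ and $\alpha\{k\}=c_kc_{-k}$. The rank-one atoms of unit mass form a compact manifold $\mathcal P$.

Let $\mathcal Q$ be the symmetric real bilinear form with

$$\mathcal Q(\Gamma,\Gamma)=\iint F\,d\nu\,d\nu+\Big\|\int b(k,-k)\,d\alpha\Big\|^2,$$

where the integrals run over the whole ring. For admissible $\Gamma$ the energy is

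$$\mathcal E(\Gamma)=\mathcal Q(\Gamma,\Gamma)-\tfrac12\sum_\theta\mathcal Q(\Gamma_\theta,\Gamma_\theta). \tag{3}$$

Since $|\alpha\{k\}|^2=\nu\{k\}\nu\{-k\}$, this can also be written as

$$\mathcal E=\iint_{k'\ne\pm k}F\,d\nu\,d\nu+\tfrac12\sum_kF(k,k)\,\nu\{k\}^2+\Big\|\int b(k,-k)\,d\alpha\Big\|^2. \tag{4}$$

The free energy functional is

$$\mathcal F_t=\tfrac12\mathcal E+t^2\mathcal S,\qquad \mathcal S(\Gamma)=\int_0^\pi\operatorname{tr}\Gamma'^{-1}\,\frac{d\theta}{2\pi},$$

with the second term omitted at $t=0$. Let $\varphi_t(\rho)$ be the convex envelope of $\inf_{|\Gamma|=\rho}\mathcal F_t$. A *phase* is an admissible $\Gamma$ with $\mathcal F_t(\Gamma)=\varphi_t(|\Gamma|)$.

Put $c_*=\inf_{|\Gamma|=1}\mathcal E$. All terms in Eq. (4) are nonnegative, and $F\ge c$ for nearby momenta. Dividing the ring into short arcs therefore gives $c_*>0$.

Two further constants depend only on $u$ and $v$. The first is $q_0=\min_{p\in\mathcal P}\mathcal Q(p,p)>0$. The second, $M$, is the least number of Borel sets that partition $\mathcal P$ so that

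$$|\mathcal Q(p,p')-\mathcal Q(p,p)|\le q_0/4\quad\text{whenever } p,p' \text{ lie in the same set}. \tag{5}$$

By compactness, $M$ is finite.

### B. The spectrum of a window

The average momentum distribution cannot distinguish a metal from a condensate with a random direction. We therefore examine finite regions.

Measure the lowest-band modes with $||k|-1|\le\lambda$ in the coherent-state basis. The outcomes $z_k$ follow the Husimi distribution. For smooth functions $\chi$ on the ring, set

$$\phi=(nL^2)^{-1/2}\sum z_ke_k,\qquad \phi_\chi=(nL^2)^{-1/2}\sum\chi(k/|k|)\,z_ke^{ik\cdot x}.$$

Choose the origin uniformly at random, so that $\phi$ is stationary. Independently, tile the torus by square windows of side $\ell$ with a uniformly random offset. The scales are

$$\begin{aligned}t=0:&\quad 1\ll\ell\ll(gn)^{-1/2},\qquad \sqrt{gn}\ll\lambda\ll\min(n,1/\ell);\\ t>0:&\quad \lambda=g\mathcal K^{2/3},\qquad (gn)^{-1/4}\ll\ell\ll1/\lambda .\end{aligned} \tag{6}$$

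At $t=0$ a window may thus have any large size below the healing length, and may hold up to $o(1/g)$ particles.

A bar on a field denotes its average over the window containing the origin. The *window spectrum* $\bar\Gamma$ is the random spectrum defined by the limits in law

$$\overline{\phi_1^*\phi_\chi}\to\int\chi\,d\bar\nu,\qquad \overline{\phi_1\phi_\chi}\to\int\chi\,d\bar\alpha .$$

These limits exist along subsequences (Sec. III C), and our statements apply to every such limit. We denote by $d$ the mass of the non-atomic part of $\bar\Gamma$.

### C. Phase diagram

Let $f$ be the infimum of $(\langle H\rangle-TS)/L^2$ over all states with $\langle N\rangle=nL^2$, where $S$ is the von Neumann entropy. Let

$$f_0(T)=T\int\operatorname{tr}\log(1-e^{-h/T})\,\frac{d^2k}{4\pi^2},\qquad f_0(0)=0 .$$

An *equilibrium state* is any state of this density whose free energy density is $f+o(gn^2)$.

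**Theorem 1.** In the limit (2), $f=f_0+gn^2[\varphi_t(1)+o(1)]$, for both the upper and the lower limit in $L$. In particular, the ground state energy density is $\tfrac12c_*gn^2(1+o(1))$. In equilibrium, $\bar\Gamma$ is almost surely an average of phases that have the same non-atomic part as $\bar\Gamma$.

**Theorem 2.** Let $T=0$.

(a) Every sequence of states with density $n$ and energy density $O(gn^2)$ satisfies

$$\liminf\frac{\langle H\rangle}{gn^2L^2}\ge\frac{c_*}{2}+\frac{q_0}{8M}\,\mathbb E\,d^2. \tag{7}$$

(b) In equilibrium, $\bar\Gamma$ almost surely has unit mass and is carried by at most $M$ antipodal pairs of points. The field $\phi$ converges locally to a sum of at most $2M$ plane waves that minimizes $\mathcal E$.

In the RLL, a number of patches that diverges with $\mathcal K$ carry equal densities. Its window spectrum is therefore $\Gamma_0$, which has $d=1$. By Eq. (7), its energy exceeds the ground state energy by a finite fraction. The same holds for any nonuniform diffuse occupation.

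**Theorem 3.** Let $t>0$.

(a) Suppose that the average $\bar F$ of $F(k,k')$ over $k'$ does not depend on $k$, as in any isotropic model. Define

$$\mathcal R=\mathcal S+|\Gamma|-2,\qquad \mathcal N=\tfrac14\sum_\theta\mathcal Q(\Gamma_\theta,\Gamma_\theta)-\tfrac12\mathcal Q(\Gamma-\Gamma_0,\Gamma-\Gamma_0),$$

and $t_c^2=\sup\mathcal N/\mathcal R$, taken over admissible $\Gamma\ne\Gamma_0$. Then $0<t_c<\infty$. For $t>t_c$, equilibrium states have $\bar\Gamma=\Gamma_0$ almost surely, and

$$f=f_0+\tfrac12\bar Fgn^2+\frac{T^2}{4n}+o(gn^2).$$

For $t<t_c$, they have $\bar\Gamma\ne\Gamma_0$ almost surely.

(b) For any interaction, a phase of mass $\rho$ has at most $M$ atoms. Each carries a fraction at least $c\exp(-C\rho^{3/2}/t)$ of the mass.

The threshold $T_c=2t_cg^{1/2}n^{3/2}$ exceeds $gn$ by the diverging factor $2t_c\sqrt{\mathcal K}$. Uniform occupation is thus a thermal state. By part (b), Bragg peaks never grow continuously from zero weight at positive temperature.

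## III. Reduction to the ring

We prove here the lower bound on the free energy. Consider states of density $n$ with free energy density at most $f_0+Cgn^2$. They satisfy

$$\langle K\rangle\ll n\lambda^2L^2,\qquad \langle V\rangle\le Cn^2L^2. \tag{8}$$

At $T=0$ this is immediate. At $T>0$, comparison with ideal gases at chemical potential $-gn$ gives

$$\langle K\rangle-TS\ge L^2[f_0(T)-Cgn^2],\qquad \tfrac12\langle K\rangle-TS\ge L^2[\tfrac12f_0(2T)-Cgn^2].$$

The first inequality bounds $\langle V\rangle$. Since $|f_0|\le CT^{3/2}$, the second gives $\langle K\rangle/L^2\le Cg^3\mathcal K^{9/4}$. This is much smaller than $n\lambda^2=g^3\mathcal K^{7/3}$.

### A. The classical field

**Lemma 1.** Along a subsequence, $\phi$ converges in law, locally uniformly, to a stationary superposition of the waves $e_k$ with $|k|=1$. Each $|\phi_\chi(0)|^2$ is uniformly integrable along the sequence. The limit obeys $\mathbb E|\phi|^2=1$, $\mathbb E|\phi|^4<\infty$, and

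$$\mathbb E\|B\|^2\le\liminf\frac{2\langle V\rangle}{n^2L^2},\qquad B(x)=v^{1/2}\big[\phi(x+\tfrac r2)\otimes\phi(x-\tfrac r2)\big].$$

The proof is in Appendix A. Each ergodic component of the limit field has a spectrum $\Gamma$, defined by the spatial means of $\phi_1^*\phi_\chi$ and $\phi_1\phi_\chi$.

### B. Scattering channels

We use the familiar kinematics of a circle [10]. For a short arc $I$, an *$I$-bilinear* is one of the following products, or its complex conjugate:

- $\phi_\chi^*\phi_{\chi'}$, with $\chi$ and $\chi'$ both supported in $I$ or both in $-I$;
- $\phi_\chi\phi_{\chi'}$, with $\chi$ supported in $I$ and $\chi'$ in $-I$.

Its frequencies lie in $I-I$, hence in the double cone of directions tangent to $I$. Two closed arcs $I,J$ are *transverse* if $J$ misses $\pm I$. Their cones then meet only at the origin. In an ergodic component, an $I$-bilinear and a $J$-bilinear are therefore uncorrelated.

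**Lemma 2.** In each ergodic component, $\Gamma$ is admissible and $\mathbb E\|B\|^2\ge\mathcal E(\Gamma)$.

*Proof.* Let $c_k$ be the spatial mean of $e^{-ik\cdot x}\phi_1$. The quantities $|c_k|^2$ and $c_kc_{-k}$ are translation invariant, hence constant. They equal $\nu\{k\}$ and $\alpha\{k\}$, so $\Gamma$ is admissible.

The quantity $\mathbb E\|B\|^2$ is the total spectral weight of the stationary field $B$. We evaluate three disjoint parts of this weight, according to the total momentum $Q$.

(i) The weight at $Q=0$ is $\|\mathbb EB\|^2$. This is the last term of Eq. (4).

(ii) Let $Q=2k$ with $|k|=1$, and write $\phi=c_ke_k+\phi'$. The cross terms have no component at $2k$, because $\phi'$ has none at $k$. In $\phi'\otimes\phi'$, only the part of $\phi'$ in an arbitrarily short arc $I$ around $k$ can contribute. Its contribution is at most $C\nu(I\setminus\{k\})$ in $L^1$, which tends to zero as $I$ shrinks. The weight at $2k$ is thus $\|b(k,k)\|^2\nu\{k\}^2$. Summing over $k$ gives the second term of Eq. (4).

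(iii) Each $Q$ with $0<|Q|<2$ is the sum of exactly one unordered pair of ring momenta. Let $\eta(Q)$ be smooth, with small support in this region. Then only $k\in I$, $k'\in J$ and the exchanged pairs contribute to $\eta(-i\nabla)B$, for two transverse arcs $I,J$. Expand $\eta(k+k')b(k,k')$ on $I\times J$ as a rapidly convergent sum of products of smooth functions. In $\mathbb E\|\eta(-i\nabla)B\|^2$, every term is then the expectation of an $I$-bilinear times a $J$-bilinear, and it factorizes. Resumming gives

$$\mathbb E\|\eta(-i\nabla)B\|^2=\iint|\eta(k+k')|^2F\,d\nu\,d\nu .$$

A partition of unity in $Q$ yields the first term of Eq. (4). ∎

### C. Averaging over a window

The window averages of the products $\phi_\chi^*\phi_{\chi'}$ and $\phi_\chi\phi_{\chi'}$ are bounded in $L^1$. For a countable dense family of $\chi,\chi'$, they converge in law jointly with $\phi$ along a further subsequence. Their limits are translation invariant because $\ell\to\infty$.

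Since the origin is uniform in its window, such a product $\xi$ satisfies $\mathbb E[G\,\xi(0)]=\mathbb E[G\,\bar\xi]$ for every bounded continuous function $G$ of the window averages. Uniform integrability carries this identity to the limit. Hence $\bar\Gamma$ is a spectrum, $\bar\Gamma=\mathbb E[\Gamma\,|\,\bar\Gamma]$, and $\mathbb E|\Gamma|=1$.

The next lemma says that window averaging loses no information about correlations between different directions. It is proved in Appendix B.

**Lemma 3.** The measures $\mathbb E[\Gamma\otimes\Gamma]$ and $\mathbb E[\bar\Gamma\otimes\bar\Gamma]$ agree on the set $\theta\ne\theta'$.

The spectrum $\bar\Gamma$ need not be admissible, so we resample its atoms. Given $\bar\Gamma$, keep its non-atomic part. Replace each atom $\bar\Gamma_\theta$ by an independent sample from the conditional law of $\Gamma_\theta$. The result $\tilde\Gamma$ is admissible, and it satisfies $\mathbb E[\tilde\Gamma\,|\,\bar\Gamma]=\bar\Gamma$ and $\mathcal S(\tilde\Gamma)=\mathcal S(\bar\Gamma)$.

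By Eq. (3), $\mathcal E$ is the part of $\mathcal Q$ with $\theta\ne\theta'$ plus the nonnegative terms $\tfrac12\mathcal Q(\Gamma_\theta,\Gamma_\theta)$. By independence and Lemma 3, the first part has the same expectation for $\tilde\Gamma$ as for $\Gamma$. The remaining terms of $\tilde\Gamma$ are, in expectation, a subset of those of $\Gamma$. Thus $\mathbb E\,\mathcal E(\tilde\Gamma)\le\mathbb E\,\mathcal E(\Gamma)$.

Appendix C shows that

$$\liminf\frac{\langle K\rangle-TS-L^2f_0}{gn^2L^2}\ge t^2\,\mathbb E\,\mathcal S(\bar\Gamma). \tag{9}$$

Combining this with Lemmas 1 and 2 gives

$$\liminf\frac{\langle H\rangle-TS-L^2f_0}{gn^2L^2}\ge\mathbb E\,\mathcal F_t(\tilde\Gamma)\ge\varphi_t(1). \tag{10}$$

The last step is Jensen's inequality, with $\mathbb E|\tilde\Gamma|=1$.

Appendix D supplies the matching upper bound. In equilibrium, equality therefore holds in Eq. (10), so $\tilde\Gamma$ is almost surely a phase. This proves Theorem 1 and shows that phases exist.

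## IV. Special cases of the interaction

We illustrate the theorems with two models before giving the remaining proofs.

### A. Local spin-independent potentials

For a radial potential $v(r)\ge0$,

$$F(k,k')=\hat v(0)+\hat v(k-k')\,|u(k)^\dagger u(k')|^2 .$$

For a finite sum of waves, $\mathcal E=\sum_q\hat v(q)|\rho_q|^2$, where $\rho_q$ are the Fourier coefficients of $|\phi|^2$. If $\hat v\ge0$ for $|q|\le2$, then $c_*=\hat v(0)$, the mean-field value [3].

For Rashba bosons, $|u(k)^\dagger u(k')|^2=\cos^2[(\theta-\theta')/2]$. Hence $\bar F/\hat v(0)\to3/2$ as the range shrinks. In this regularized version of the model of Ref. [1], Eq. (10) shows that uniform occupation has at least $3/2$ times the ground state energy. The excess is exchange energy, which is missing from the comparison in Appendix A of Ref. [1].

The kernel $F$ of a local potential is positive definite, so $\mathcal N\le0$ for every spectrum without atoms. By Eq. (12) below, isotropic models with such potentials must contain phases with Bragg peaks for all $t<t_c$.

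### B. Repulsion confined to small angles

The interaction most favorable to the RLL repels only particles with nearly equal momenta. For spinless bosons and $a\ge1$, take

$$v=|w_a\rangle\langle w_a|+a^{-1}1_{|r|<1},\qquad w_a(r)=a^{-2}w(r/a).$$

Here $w$ is real, radial, smooth and supported in the unit disc, with $\int w=1$. Then

$$\tfrac12F(k,k')=\hat w\big(a(k-k')/2\big)^2+O(1/a).$$

Placing $\lceil a\rceil$ equal waves evenly on a quarter of the ring gives $c_*\le C/a$. By Eq. (4), a unit-mass sum of $m$ waves has $\mathcal E\ge1/m$. Ground states therefore contain at least $ca$ waves.

Conversely, $q_0\ge1$, and $\mathcal Q$ varies on the angular scale $1/a$. This gives $M\le Ca$. The number of occupied points is thus of order $a$, as found variationally for dipolar interactions in Ref. [4]. Since $\bar F\le C/a$, both the bound $2M$ and the excess energy in Eq. (7) are sharp in order of magnitude. Increasing the range produces more and more Bragg peaks, but never a metal.

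## V. General short-range interaction

### A. Zero temperature

*Diffuse occupation is unstable.* Let $\Gamma$ be admissible, with a non-atomic part of mass $d$. Diagonalize the density of that part with respect to its trace. This represents it as $\int p\,\sigma(dp)$, where $\sigma$ is a measure on $\mathcal P$ of mass $d$ that charges no single direction.

Let $\delta_1,\dots,\delta_M$ be the masses that $\sigma$ gives to the sets in Eq. (5). In each set with $\delta_i>0$, draw a point $p_i$ from the normalized restriction of $\sigma$, independently of the others. Replace the non-atomic part by $\sum_i\delta_ip_i$.

Almost surely, the new atoms have distinct and previously unoccupied directions. The new spectrum is therefore admissible, and it has the same mass. All cross terms of $\mathcal Q$ keep their mean values. With $p_i'$ an independent copy of $p_i$, the mean change of $\mathcal E$ is

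$$\sum_i\delta_i^2\,\mathbb E\big[\tfrac12\mathcal Q(p_i,p_i)-\mathcal Q(p_i,p_i')\big]\le-\frac{q_0}{4}\sum_i\delta_i^2\le-\frac{q_0d^2}{4M}.$$

Consequently,

$$\mathcal E(\Gamma)\ge c_*|\Gamma|^2+\frac{q_0}{4M}\,d^2. \tag{11}$$

Inserting this in Eq. (10) proves Theorem 2(a).

*A phase has at most $M$ atoms.* Suppose two atoms are multiples of points $p,p'$ in the same set of Eq. (5). Transfer a small mass $x$, of either sign, from one to the other. Then $|\Gamma|$ and $\mathcal S$ are unchanged. The energy is quadratic in $x$, with leading coefficient

$$\tfrac12\mathcal Q(p,p)+\tfrac12\mathcal Q(p',p')-2\mathcal Q(p,p')\le-q_0/2<0 .$$

So $x=0$ is not a minimum. This argument holds for all $t\ge0$.

*Proof of Theorem 2(b).* In equilibrium, Lemmas 1 and 2 give $\mathbb E\,\mathcal E(\tilde\Gamma)\le\mathbb E\,\mathcal E(\Gamma)\le c_*$. Both spectra have mean mass one. By Eq. (11), both are almost surely purely atomic minimizers of unit mass, so each has at most $M$ atoms. For $\Gamma$, this is the claim about $\phi$.

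It follows that $\bar\Gamma$ is purely atomic and has unit mass. If it had $M+1$ atoms, their independent samples would all be nonzero with positive conditional probability. That would contradict the bound for $\tilde\Gamma$. ∎

### B. Positive temperature

*Proof of Theorem 3(a).* We have $\mathcal Q(\Gamma_0,\Gamma)=\bar F|\Gamma|$. Therefore $\mathcal N=\bar F(|\Gamma|-\tfrac12)-\tfrac12\mathcal E$, and

$$\mathcal F_t(\Gamma)=\mathcal F_t(\Gamma_0)+(\bar F-t^2)(|\Gamma|-1)+t^2\mathcal R-\mathcal N. \tag{12}$$

The quantity $\mathcal R$ equals $\int\operatorname{tr}[(\Gamma'-1)^2\Gamma'^{-1}]\,d\theta/2\pi$ plus the mass of the singular part. The Cauchy-Schwarz inequality then gives $\|\Gamma-\Gamma_0\|^2\le|\Gamma|\,\mathcal R$, where the norm is total variation.

Moreover $\mathcal N\le C\|\Gamma-\Gamma_0\|^2$, and $\mathcal N<0$ when $|\Gamma|>2\bar F/c_*$. Hence $t_c<\infty$.

By Eq. (11), $c_*<\bar F$, so a unit-mass minimizer of $\mathcal E$ has $\mathcal N>0$. Adding a small multiple of $\Gamma_0$ makes $\mathcal R$ finite. Hence $t_c>0$.

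For $t>t_c$, the last two terms of Eq. (12) have a positive sum unless $\Gamma=\Gamma_0$. Averaging Eq. (12) over $\tilde\Gamma$ shows that $\varphi_t(1)=\tfrac12\bar F+t^2$, and that $\tilde\Gamma=\Gamma_0$ in equilibrium.

For $t<t_c$, some $\Gamma$ lies strictly below the line given by the first two terms of Eq. (12). This line is tangent to $\rho\mapsto\mathcal F_t(\rho\Gamma_0)$ at $\rho=1$. Coexistence of a small fraction of $\Gamma$ with a suitable $\rho\Gamma_0$ therefore gives $\varphi_t(1)<\mathcal F_t(\Gamma_0)$. Thus $\Gamma_0$ is not a phase, and Theorem 1 excludes $\bar\Gamma=\Gamma_0$. ∎

*Proof of Theorem 3(b).* The number of atoms was bounded above. After rescaling, a phase of mass $\rho$ is a unit-mass minimizer of $\mathcal F_\tau$ with $\tau=t\rho^{-3/2}$.

Vary $\Gamma'$ and the weights $m_j$ of the atoms $m_jp_j$ at fixed total mass, with Lagrange multiplier $\mu$. Define the matrix $U(\theta)$ by $\operatorname{tr}[U(\theta)p]=\mathcal Q(p,\Gamma)-\mu$ for $p\in\mathcal P$ in direction $\theta$. Stationarity gives

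$$U=\tau^2\Gamma'^{-2}\ \ \text{almost everywhere},\qquad \operatorname{tr}(Up_j)=\tfrac12m_j\mathcal Q(p_j,p_j).$$

The function $p\mapsto\operatorname{tr}(Up)$ is nonnegative, and its second derivatives are bounded by a constant. Let $u_0$ be its minimum, attained in direction $\theta_0$. The lowest eigenvalue of $U(\theta)$ is then at most $u_0+C(\theta-\theta_0)^2$. Since $\Gamma'=\tau U^{-1/2}$ has mass at most one,

$$1\ge\tau\int_{-\pi/2}^{\pi/2}\frac{d\theta}{2\pi\sqrt{u_0+C\theta^2}} .$$

The integral grows like $\log(1/u_0)$, so $u_0\ge ce^{-C/\tau}$. The second stationarity condition gives the same bound for each $m_j$. ∎

## VI. Conclusion

We have determined the leading free energy of weakly interacting ring bosons for every bounded finite-range repulsion with a core. At zero temperature, the occupation of the whole ring assumed in Refs. [1,2] never occurs, because merging a narrow diffuse arc into one wave always lowers the energy. The finite superpositions used variationally in Refs. [3–5] are the correct class of states in this limit. For isotropic models, uniform occupation sets in only at a temperature far above the interaction energy per particle.

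The theorems have limits. They establish order within the windows of Eq. (6), not true long-range order. They give no rate of convergence and do not choose between degenerate minimizers, such as the plane wave and the stripe. They concern a fixed microscopic interaction, and say nothing about $\mathcal K\lesssim1$, where other states have been proposed [9,11]. A Bose-Luttinger liquid therefore remains possible, but outside this weak-coupling regime or this class of interactions.

## Appendix A: Proof of Lemma 1

Purify the state to a vector $\Psi$. Split the field operator as $\psi=\psi_<+\psi_>$, where $\psi_<=L^{-1}\sum e_k\hat a_k$ contains the measured modes. All other modes have energy at least $c\lambda^2$. With $\varkappa=\langle K\rangle/L^2$, their mean density obeys $n_>\le C\varkappa/\lambda^2=o(n)$.

Adjoin a second copy $\hat a_k'$ of the measured modes, in the vacuum, and put $\beta=L^{-1}\sum e_k\hat a_k'^\dagger$. The operators $z_k=\hat a_k+\hat a_k'^\dagger$ are normal and commute. Their joint law is the Husimi distribution. We have

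$$\psi=\sqrt n\,\phi+\psi_>-\beta,\qquad \|\beta(x)\Psi\|^2\le C\lambda=o(n),\qquad \mathbb E|\phi|^2\to1 .$$

Let $\omega$ be the $L^2$-normalized indicator of the unit disc. Put $A=\omega(\frac{y+y'}2)\,v^{1/2}$, with $v$ acting on $y-y'$. This is a bounded operator on $L^2(D\times D)$ for a fixed square $D$. With $\Pi_x=\psi(x+y)\otimes\psi(x+y')$,

$$\langle V\rangle=\tfrac12\int\|A\Pi_x\Psi\|^2dx .$$

Fix $R>0$. Let $Y_x=A[\phi(x+y)\otimes\phi(x+y')]$, $W=\|Y_x\|$, and $X_x=Y_x\min(1,R/W)$. Completing the square gives

$$n^{-2}\|A\Pi_x\Psi\|^2\ge2n^{-1}\operatorname{Re}\langle X_x\Psi,A\Pi_x\Psi\rangle-\|X_x\Psi\|^2 .$$

After averaging over $x$, the term $n\,\phi\otimes\phi$ of $\Pi_x$ makes the right side at least $\mathbb E[W\min(W,R)]$. We show that the other terms add only $o(n)$ to the averaged scalar product.

In a term with one factor $\phi$, move that factor to the bra. Since $\|X_x\|\le R$, such a term is at most $CR\sqrt{n(n_>+\lambda)}$. The terms $\beta\otimes\beta$ and $\beta\otimes\psi_>$ are at most $CR(\lambda+\sqrt{\lambda n_>})$.

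The integral over $x$ of the remaining term is $\langle\iint G^*\psi_>\psi_>\rangle$. Here $G(y,y')$ is the integral over $x$ of $A^\dagger X_x$ translated by $x$. The kernel $G$ commutes with $\psi_>$ and $\psi_>^\dagger$. Each translate is supported in $(x+D)^2$, so

$$\|G\|\le CR,\qquad \|G\|_{\rm HS}\le CRL .$$

Expand one factor $\psi_>$ in eigenmodes $f_i$ of $h$ with energies $h_i$. Let $G_i$ be the projection of $Gf_i^*$ on the unmeasured modes. The Cauchy-Schwarz inequality gives

$$\Big|\sum_i\langle\hat a(G_i)\hat a_i\rangle\Big|^2\le\langle K\rangle\sum_ih_i^{-1}\big\langle\|G_i\|^2+\hat a^\dagger(G_i)\hat a(G_i)\big\rangle\le CR^2L^4\varkappa\Big(\frac1\lambda+\frac{n_>}{\lambda^2}\Big).$$

For the terms $\|G_i\|^2$, we used $\sum h_i^{-1}\le CL^2/\lambda$ when $h_i\le1$, and the Hilbert-Schmidt bound otherwise. For the other terms, we used $\sum_i\hat a^\dagger(G_i)\hat a(G_i)\le\|G\|^2N_>$. Per unit area, the contribution is at most $CR(\sqrt{\varkappa/\lambda}+\varkappa/\lambda^2)=o(n)$.

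We conclude that, for every fixed $R$,

$$\mathbb E[W\min(W,R)]\le\frac{2\langle V\rangle}{n^2L^2}+o(1). \tag{A1}$$

The fields $\phi$ are band-limited with bounded second moments, so their laws are tight. Any limit is stationary and is built from the $e_k$ with $|k|=1$. Taking the limit in Eq. (A1), and then $R\to\infty$, bounds $\mathbb EW^2=\mathbb E\|B\|^2$ as claimed.

Finally, the core gives $W\ge c\int_{D'}|\phi|^2$ for a small disc $D'$. By Eq. (A1), this integral is uniformly integrable, and it has a finite second moment in the limit. Both $\phi$ and $\phi_\chi$ are convolutions of $\phi$ with fixed Schwartz kernels. Their squares are thus bounded by weighted averages of translates of this integral, and they inherit both properties. In particular, $\mathbb E|\phi|^2=1$ in the limit. ∎

## Appendix B: Proof of Lemma 3

Let $\xi$ and $\xi'$ be bilinears for transverse arcs $I$ and $J$. By Sec. III B, $\mathbb E[\xi'^*\xi]$ in the limit is the expected product of the corresponding entries of $\Gamma$. It therefore suffices to prove

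$$\mathbb E[\xi'^*\xi]=\mathbb E[\bar\xi'^*\bar\xi]. \tag{B1}$$

This is a div-curl identity. We have only uniform integrability before the limit, so we truncate, in the spirit of Ref. [12].

Before the limit, the frequencies of $\xi$ lie within $2\lambda$ of $I-I$. They are thus contained in the union of a disc of radius $C\lambda$ and a slightly enlarged cone, and likewise for $\xi'$. We can therefore choose real smooth Fourier multipliers with $\Xi_0+\Xi_1+\Xi_2=1$ such that:

- $\Xi_0$ is supported in $|q|\le2C\lambda$;
- $\Xi_1\xi=0$ and $\Xi_2\xi'=0$;
- $|\partial^j\Xi_{1,2}(q)|\le C_j|q|^{-j}$, uniformly in $\lambda$.

By the Mikhlin-Hörmander theorem [13], $\Xi_1$ and $\Xi_2$ are of weak type $(1,1)$ and bounded on $L^4$. The constants do not depend on $L$, because the derivative bounds are scale invariant.

Put $\xi^R=\xi\min(1,R/|\xi|)$, and take all norms with respect to $\mathbb E$. Since $\Xi_1\xi^R=\Xi_1(\xi^R-\xi)$, the probability that $|\Xi_1\xi^R|>y$ is at most

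$$C\min\big(\|\xi-\xi^R\|_1/y,\ \|\xi^R\|_4^4/y^4\big).$$

Integrating over $y$ gives

$$\|\Xi_1\xi^R\|_2^2\le C\,\|\xi-\xi^R\|_1^{2/3}\,\|\xi^R\|_4^{4/3}.$$

By uniform integrability, the norms on the right converge to those of the limit field. There $\xi\in L^2$, so $\|\xi-\xi^R\|_1=o(1/R)$ and $\|\xi^R\|_4^4=o(R^2)$. Hence $\|\Xi_1\xi^R\|_2\to0$ when we take first the limit (2) and then $R\to\infty$. The same holds for $\Xi_2\xi'^R$.

Averaged over the offset, window averaging is the multiplier

$$\Theta(q)=\prod_{i=1,2}\Big[\frac{\sin(\ell q_i/2)}{\ell q_i/2}\Big]^2 .$$

It satisfies $0\le\Theta\le1$, and $1-\Theta\le C(\ell\lambda)^2$ on the support of $\Xi_0$. Inserting $\Xi_0+\Xi_1+\Xi_2=1$, we obtain

$$\big|\mathbb E[\xi'^{R*}\xi^R]-\mathbb E[\overline{\xi'^R}^{\,*}\,\overline{\xi^R}]\big|\le C(\ell\lambda R)^2+\|\xi'^R\|_2\|\Xi_1\xi^R\|_2+\|\Xi_2\xi'^R\|_2\|\xi^R\|_2 .$$

The right side vanishes in the same double limit.

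Along a diagonal subsequence, $\overline{\xi^R}$ has a joint limit in law $\zeta_R$ for each integer $R$. Window averaging is a contraction in $L^1$ and in $L^2$. Hence $\zeta_R$ is Cauchy in $L^2$ and tends to $\bar\xi$ in $L^1$, so it tends to $\bar\xi$ in $L^2$. The same holds for $\xi'$, which proves Eq. (B1). ∎

## Appendix C: The entropy bound

Equation (9) is trivial at $T=0$, so let $t>0$. Passing to classical fields through the relative entropy follows Ref. [14].

Fix $\gamma>0$, and compare the state with the ideal Gibbs state at chemical potential $-\gamma gn$. The grand potential density of the latter is at least $f_0$. Relative entropy decreases under measurement, so

$$\langle K\rangle-TS\ge L^2\big[f_0-\gamma gn^2-o(gn^2)\big]+T\,S(P\|P_\gamma).$$

Here $P$ and $P_\gamma$ are the laws of the $z_k$ in the two states. Under $P_\gamma$, the $z_k$ are independent Gaussians with inverse variances

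$$p_k=1-e^{-(\epsilon_k+\gamma gn)/T}\le(\epsilon_k+\gamma gn)/T .$$

Fix a partition of $[0,\pi)$ into arcs $I_j$, and smooth functions $0\le\chi_j\le1$ supported inside them. Fix also a finite set $\mathcal U$ of nonnegative $2\times2$ matrices that contains $0$. Let $\Phi_j=(\phi_{\chi_j},\phi^*_{\chi_j(-\cdot)})^{\mathsf T}$. For functions $U_j(x)\in\mathcal U$ that are constant on each window, define

$$Z[U]=\mathbb E_\gamma\exp\Big(-\frac{gn^2}{T}\sum_j\int\Phi_j^\dagger U_j\Phi_j\,dx\Big).$$

This Gaussian integral equals $\prod_j\det(1+E_j^{-1/2}U_jE_j^{-1/2})^{-1}$. The multiplier $E_j$ is $Tp_k/(gn\chi_j^2)$ on the modes that occur in $\Phi_j$, and $+\infty$ on the others.

The Golden-Thompson inequality $\operatorname{Tr}e^{X+Y}\le\operatorname{Tr}e^Xe^Y$ [15] gives, for $y>0$,

$$\operatorname{Tr}e^{-y(E_j+U_j)}\le L^{-2}\int dx\sum_k\operatorname{tr}e^{-y[E_j(k)+U_j(x)]}.$$

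Subtract both sides from $\operatorname{Tr}e^{-yE_j}$ and integrate against $dy/y$. This shows that each log-determinant is at least $L^{-2}\int dx\sum_k\operatorname{tr}\log[1+U_j(x)/E_j(k)]$.

Since $\lambda\gg\sqrt{gn}$, the radial integral can be evaluated with

$$\int\log\frac{\xi^2+x_1}{\xi^2+x_2}\,\frac{d\xi}{2\pi}=\sqrt{x_1}-\sqrt{x_2}.$$

Using $T\sqrt{gn}=2t\,gn^2$, we find, uniformly in the choice of $U$,

$$-T\log Z[U]\ge gn^2\sum_j\int\big[\Lambda_j(U_j(x))-o(1)\big]dx,\qquad \Lambda_j(U)=2t\int\operatorname{tr}\big(\sqrt{\gamma+\chi_j^2U}-\sqrt\gamma\big)\frac{d\theta}{2\pi}.$$

Now define

$$\mathcal Y=\frac{gn^2\ell^2}{T}\sum_{\rm windows}\sum_j\max_{U\in\mathcal U}\Big[\Lambda_j(U)-\operatorname{tr}\big(U\,\overline{\Phi_j\Phi_j^\dagger}\big)\Big].$$

Bound $e^{\mathcal Y}$ by the sum over all $e^{CL^2/\ell^2}$ choices of $U$. Because $\ell^{-2}\ll\sqrt{gn}$, this gives $T\log\mathbb E_\gamma e^{\mathcal Y}\le o(gn^2L^2)$.

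The entropy inequality reads $S(P\|P_\gamma)\ge\mathbb E\mathcal Y-\log\mathbb E_\gamma e^{\mathcal Y}$. Each maximum in $\mathcal Y$ is a bounded continuous function of the window averages. The left side of Eq. (9) is therefore at least

$$\mathbb E\sum_j\max_{U\in\mathcal U}\Big[\Lambda_j(U)-\operatorname{tr}U\!\int\chi_j^2\,d\bar\Gamma\Big]-\gamma .$$

Let $\gamma\to0$, let $\chi_j$ increase to the indicator of the interior of $I_j$, and let $\mathcal U$ exhaust a dense set. With $|I|=\int_Id\theta/2\pi$,

$$\sup_U\big[2t|I|\operatorname{tr}\sqrt U-\operatorname{tr}U\bar\Gamma(I)\big]=t^2|I|^2\operatorname{tr}\bar\Gamma(I)^{-1}.$$

Finally, refine the partition. The Lebesgue differentiation theorem and Fatou's lemma give Eq. (9). ∎

## Appendix D: Trial states

It suffices to treat spectra with finitely many atoms and a piecewise constant density $\Gamma'>0$. Indeed, from a general admissible $\Gamma$ we may keep the largest atoms, average the rest over a fine partition, and add a small multiple of $\Gamma_0$. This approximates $\mathcal E$ and the mass. By convexity, it does not increase $\mathcal S$.

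Let $t>0$. Put $U=t^2\Gamma'^{-2}$ and $\lambda'=g\mathcal K^{3/5}$, so that $\lambda'\gg\sqrt{gn}$ and $\lambda'^3\ll gn^2$. We build the state in three steps.

1. For the lowest-band modes with $||k|-1|\le\lambda'$, take a Gaussian mixture of coherent states in which $(z_k,z_{-k}^*)$ has covariance $C_k=T[\epsilon_k+gnU(\theta)]^{-1}$.
2. Put all other modes in the ideal Gibbs state at zero chemical potential. This is also a Gaussian mixture of coherent states, with density $O(T/\lambda')=o(n)$.
3. Displace the field by $\sqrt n\sum c_ke_k$, where the $c_k$ represent the atoms. Round their momenta to the lattice, keeping antipodal pairs antipodal. This leaves the entropy unchanged, and its kinetic energy density vanishes as $L\to\infty$.

The radial integral $\int C_k\,d|k|/2\pi$ equals $n\Gamma'(1+o(1))$. The density is therefore $n(|\Gamma|+o(1))$.

Normal-ordered expectations in this state are classical moments. For large $L$, two pairs of atom momenta have equal sums only if they coincide or are both antipodal. Wick's theorem then reproduces the three terms of Eq. (4), so

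$$\langle V\rangle=\tfrac12n^2L^2[\mathcal E(\Gamma)+o(1)].$$

By the Berezin-Lieb inequality [16], the entropy of a mixture of coherent states is at least the differential entropy of its weight with respect to $\prod d^2z/\pi$. Each pair $\pm k$ in the shell thus contributes to $\langle K\rangle-TS$ at most

$$\operatorname{tr}\big[\epsilon_kC_k-T(1+\log C_k)\big]=\operatorname{tr}\Big[T\log\frac{\epsilon_k+gnU}{T}-gnUC_k\Big].$$

For the ideal gas we use $T\log(1-e^{-\epsilon/T})\ge T\log(\epsilon/T)-\epsilon/2$. Subtracting and integrating over the shell gives

$$\frac{\langle K\rangle-TS}{L^2}-f_0\le gn^2\int_0^\pi\operatorname{tr}\big(2t\sqrt U-U\Gamma'\big)\frac{d\theta}{2\pi}+o(gn^2)=gn^2\big[t^2\mathcal S(\Gamma)+o(1)\big].$$

At $t=0$, use instead the covariance $\pi n\Gamma'/\lambda'$ on a shell with $\lambda'\ll\sqrt{gn}$, and leave the other modes empty. The kinetic energy density is then $o(gn^2)$.

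Finally, mix two such states, with masses on either side of one, choosing the weights so that the mean density is exactly $n$. Entropy is concave, so optimizing over the two spectra gives $f\le f_0+gn^2[\varphi_t(1)+o(1)]$. ∎
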